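\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\EX}{{\mathbb E}}
\newcommand{\PX}{{\mathbb P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Large deviations for the Boussinesq model]
{Large deviations for the stochastic Boussinesq equations from one stability estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15, 60F10; Secondary 35R60, 76D05}
\keywords{Boussinesq equations, B\'enard convection, large deviations,
multiplicative noise, Freidlin--Wentzell inequality}

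\begin{abstract}
A short proof is given of the large deviation principle of Duan and Millet
for B\'enard convection with small multiplicative noise. The principle is
deduced from Schilder's theorem and one stability estimate for approximate
solutions, which comes directly from It\^o's formula. No variational
representation, change of measure or estimate of time increments is needed.
The noise intensity may depend on time and on the gradient of the solution.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Random forcing is a common way to represent the scales that a fluid model
does not resolve. Even a weak random force occasionally drives the flow far
from its deterministic course, and large deviation theory measures how rare
such excursions are.

We study this question for a layer of fluid heated from below. In the
Boussinesq approximation, the layer is described by the two-dimensional
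Navier--Stokes equations coupled with an equation for the temperature
\cite{FMT}. Duan and Millet \cite[Theorem 4.5]{DM} proved that, under
multiplicative noise of size $\sqrt\e$, the solutions $\phi^\e$ satisfy a large
deviation principle (LDP) in the energy space $C([0,T];H)\cap L^2(0,T;V)$.
The rate function is expressed through the solutions $\phi_h$ of a
deterministic equation in which a control $h$ replaces the noise. The purpose
of this paper is to give a simpler proof of their theorem.

Two methods are in common use for such results. The older one is due to
Azencott \cite{Az,Pr}; see also \cite{BC}, and \cite{ChM} for parabolic
equations. It starts from Schilder's theorem and asks for two facts: the map
$h\mapsto\phi_h$ is continuous on sets of bounded energy, and $\phi^\e$ is
very likely to be near $\phi_h$ when the noise is near $\int_0^\cdot h$. The
second fact, the Freidlin--Wentzell inequality, is usually proved with a
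Girsanov transformation and a discretization of the solution in time.
Fatheddin \cite{Fa} applies this method to moderate deviations for the
Navier--Stokes equations. As explained in \cite{DM}, the bilinear term makes
the required time regularity hard to obtain.

For this reason \cite{SS,DM,CM} use the weak convergence method of Budhiraja
and Dupuis \cite{BD}. Its most economical form is the criterion of Matoussi,
Sabbagh and Zhang \cite{MSZ}. Recent work along these lines covers
gradient-dependent noise and large classes of equations \cite{PSZZ,TV,TV2}.
These proofs rest on the variational representation of Wiener functionals.
They need a measurable solution map and Girsanov's theorem in order to pass to
an equation with a random control. They then prove two separate limit
theorems: one for this stochastic control equation, and one for $\phi_h$ as
$h$ converges weakly.

The proof below returns to the older method and reduces it to one estimate.
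Lemma \ref{stab} says that a process which solves the equation up to an error
$\eta$ lies within distance $r$ of the true solution, except on an event of
probability at most $(C\eta/r)^{c/\e}$. We apply it to
\[
 v(t)=\phi_h(t)+\int_0^t G(s)\,\big[\sqrt\e\,dW(s)-h(s)\,ds\big],
\]
where $G$ is a step function close to the \emph{deterministic} function
$\s(\cdot,\phi_h(\cdot))$ and $\s$ is the noise intensity. The integral is a
finite sum of increments of $\sqrt\e W-\int_0^\cdot h$. While this path is
small, $v$ is both close to $\phi_h$ and an approximate solution of the
stochastic equation, which gives the Freidlin--Wentzell inequality. The
continuity of $h\mapsto\phi_h$ then needs no further estimate: if $\phi^\e$
can be near $\phi_h$ and $\phi_k$ at the same time, these two paths are near
each other. The same lemma gives uniqueness and rules out explosion, so that
well-posedness can be included at little cost. Besides basic martingale theory
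and the Ladyzhenskaya and Poincar\'e inequalities, we quote only It\^o's
formula, the solvability of the linear equation and Schilder's theorem.

Several ingredients are borrowed. The use of $(\eta^2+|y|^2)^{c/\e}$ as a
Lyapunov function is taken from the finite-dimensional theory
\cite[Lemma 5.6.18]{DZ}. Subtracting a noise term from the solution goes back
to \cite{BT}, and local monotonicity was exploited for stochastic fluids in
\cite{MS}. Existence is proved by the familiar cut-off argument, as in
\cite{dBD}. The passage from the Freidlin--Wentzell inequality to the LDP is
Azencott's, and the remark that continuity comes with it is in the spirit of
the extended contraction principles of \cite[\S4.2]{DZ} and \cite{Ga}. Our
hypothesis on $\s$ is weaker than that of \cite[Theorem 4.5]{DM}, but in view
of \cite{PSZZ,TV} the contribution is the proof and not the added generality.

The model is set up in \S\ref{s2}. The stability estimate and well-posedness
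occupy \S\ref{s3}, and the LDP is proved in \S\ref{s4}.

\section{Mathematical formulation}\label{s2}

Fix $T,\nu,\kappa,l>0$ and let $D=(0,l)\times(0,1)$. The velocity
$u=(u_1,u_2)$, pressure $p$ and temperature $\theta$ satisfy
\begin{align*}
 \partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p&=\theta e_2+\sqrt\e\,n_1,
 \qquad \nabla\cdot u=0,\\
 \partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta&=u_2+\sqrt\e\,n_2 .
\end{align*}
Here $e_2=(0,1)$ and $n_1,n_2$ are the random forces. All fields are
$l$-periodic in $x_1$, and $u$ and $\theta$ vanish for $x_2\in\{0,1\}$.

Let $V$ be the space of $\phi=(u,\theta)\in H^1(D)^3$ which satisfy these
boundary conditions and $\nabla\cdot u=0$, with the norm
$\|\phi\|=|\nabla\phi|_{L^2}$. Let $H$ be the closure of $V$ in $L^2(D)^3$,
with scalar product $(\cdot,\cdot)$ and norm $|\cdot|$. Then
$V\subset H\subset V'$, and $\langle\cdot,\cdot\rangle$ denotes the duality
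extending $(\cdot,\cdot)$. We write $|\cdot|_4$ for the norm of $L^4(D)^3$.
The Ladyzhenskaya and Poincar\'e inequalities \cite{Te} read
\begin{equation}\label{lady}
 |\phi|_4^2\le c_1|\phi|\,\|\phi\|,\qquad |\phi|\le c_2\|\phi\|,\qquad\phi\in V.
\end{equation}
For $\phi=(u,\theta)$, $\psi=(u',\theta')$ and $\zeta$ in $V$, set
\begin{align*}
 \langle A\phi,\psi\rangle&=\int_D(\nu\,\nabla u:\nabla u'
   +\kappa\,\nabla\theta\cdot\nabla\theta')\,dx,\\
 \langle B(\phi,\psi),\zeta\rangle&=\int_D[(u\cdot\nabla)\psi]\cdot\zeta\,dx,
 \qquad (R\phi,\psi)=-\int_D(\theta u_2'+u_2\theta')\,dx,
\end{align*}
and write
\[
 B(\phi)=B(\phi,\phi),\qquad F(\phi)=-A\phi-B(\phi)-R\phi,\qquad
 \mu=\nu\wedge\kappa .
\]
Note that $\langle A\phi,\phi\rangle\ge\mu\|\phi\|^2$ and $|R\phi|\le|\phi|$.

Let $W$ be an $H$-valued Wiener process with trace class covariance $Q$, on a
filtered probability space satisfying the usual conditions. Let
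$H_0=Q^{1/2}H$, with norm $|k|_0=|Q^{-1/2}k|$, and let $L_Q$ be the space of
Hilbert--Schmidt operators from $H_0$ to $H$. Thus $|Sk|\le|S|_{L_Q}|k|_0$.
Given a deterministic $\xi\in H$, the stochastic B\'enard problem is
\begin{equation}\label{spde}
 d\phi^\e=F(\phi^\e)\,dt+\sqrt\e\,\s(t,\phi^\e)\,dW,\qquad\phi^\e(0)=\xi .
\end{equation}

\medskip
\noindent\textbf{Assumption A.} The map $\s:[0,T]\times V\to L_Q$ is Borel,
and there are $K,L>0$ such that for all $t\in[0,T]$ and $\phi,\psi\in V$,
\[
 |\s(t,0)|_{L_Q}^2\le K,\qquad
 |\s(t,\phi)-\s(t,\psi)|_{L_Q}^2\le L\|\phi-\psi\|^2 .
\]

In \cite[Theorem 4.5]{DM}, $\s$ is independent of $t$ and Lipschitz for the
norm of $H$. By \eqref{lady}, such a coefficient satisfies Assumption A. This
assumption is in force throughout, and we omit the time argument of $\s$. The
letter $C$ stands for constants depending only on $\nu,\kappa,l,L$ and $T$.

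\section{Well-posedness}\label{s3}

Let $X=C([0,T];H)\cap L^2(0,T;V)$, and put
\[
 \|\phi\|_{X,t}^2=\sup_{s\le t}|\phi(s)|^2+\int_0^t\|\phi(s)\|^2ds,
 \qquad \|\phi\|_X=\|\phi\|_{X,T}.
\]
The space $X$ is a separable Banach space. By \eqref{lady},
\begin{equation}\label{L4}
 \int_0^t|\phi(s)|_4^4\,ds\le c_1^2\,\|\phi\|_{X,t}^4 .
\end{equation}
We call a process \emph{admissible} if it is adapted and its paths lie in $X$.
Such a process is an $X$-valued random variable, because the evaluation maps
generate the Borel $\s$-field of $X$. All stopping times take values in
$[0,T]$.

To treat the stochastic and the controlled equation together, take
$\e\ge0$ and a deterministic $h\in L^2(0,T;H_0)$, and consider
\begin{equation}\label{gen}
 d\phi=\big[F(\phi)+\s(\phi)h\big]dt+\sqrt\e\,\s(\phi)\,dW,\qquad\phi(0)=\xi .
\end{equation}
An admissible process \emph{solves \eqref{gen} on $[0,\tau]$} if, almost
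surely, the integrated equation holds in $V'$ for all $t\le\tau$. For
$\tau=T$ this is the notion of weak solution used in \cite{DM}. Set
\[
 \lambda=\frac{\mu}{8L}.
\]

\begin{theorem}[Well-posedness]\label{wp}
There is $\e_0\in(0,\lambda]$ such that, for all $\e\in[0,\e_0]$ and
$h\in L^2(0,T;H_0)$, equation \eqref{gen} has a pathwise unique solution on
$[0,T]$.
\end{theorem}

For $h=0$ this is the solution $\phi^\e$ of \eqref{spde}. For $\e=0$ the
equation does not involve $\omega$, and we obtain the unique solution
$\phi_h\in X$ of the control equation
\begin{equation}\label{skel}
 d\phi_h=\big[F(\phi_h)+\s(\phi_h)h\big]dt,\qquad\phi_h(0)=\xi .
\end{equation}

We use two classical facts \cite{Pa}; see also \cite{KR}. In both of them,
$f_1,f_2,S$ are progressively measurable, with paths in $L^2(0,T;V')$,
$L^1(0,T;H)$ and $L^2(0,T;L_Q)$ respectively.

\smallskip
\noindent\emph{It\^o's formula.} If $Y$ is admissible and
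$dY=(f_1+f_2)\,dt+S\,dW$ on $[0,\tau]$, then on this interval
\begin{equation}\label{ito}
 d|Y|^2=\big[2\langle f_1+f_2,Y\rangle+|S|_{L_Q}^2\big]dt+2(Y,S\,dW).
\end{equation}

\noindent\emph{The linear equation.} Let $\cX$ be the Banach space of
admissible processes with $\|\phi\|_{\cX}^2=\EX\|\phi\|_X^2<\infty$. For
$\zeta\in H$, the equation
\begin{equation}\label{lin}
 d\phi+(A+R)\phi\,dt=(f_1+f_2)\,dt+S\,dW,\qquad\phi(0)=\zeta,
\end{equation}
has a unique solution in $\cX$ whenever the right-hand side below is finite.
For some $C_0=C_0(\nu,\kappa,l,T)$, it satisfies
\begin{equation}\label{linest}
 \|\phi\|_{\cX}\le C_0\big(|\zeta|+\|f_1\|_{L^2(\Omega;L^2(V'))}
 +\|f_2\|_{L^2(\Omega;L^1(H))}+\|S\|_{L^2(\Omega;L^2(L_Q))}\big).
\end{equation}

The first lemma collects what we need to know about the drift.

\begin{lemma}\label{drift}
Let $\phi,\psi\in V$ and $y=\phi-\psi$. Then
\begin{align}
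 \|B(\phi)-B(\psi)\|_{V'}&\le(|\phi|_4+|\psi|_4)\,|y|_4,\label{Blip}\\
 \|F(\phi)-F(\psi)\|_{V'}&\le C(1+\|\phi\|+\|\psi\|)\,\|y\|,\label{Flip}\\
 \langle F(\phi)-F(\psi),y\rangle&\le-\mu\|y\|^2+|y|^2
   +c_1\|\psi\|\,|y|\,\|y\|.\label{mono}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives
$\langle B(\phi,\psi),\zeta\rangle=-\langle B(\phi,\zeta),\psi\rangle$. Hence
$\langle B(\phi,y),y\rangle=0$ and, by H\"older's inequality,
$\|B(\phi,\psi)\|_{V'}\le|\phi|_4|\psi|_4$. Since
$B(\phi)-B(\psi)=B(\phi,y)+B(y,\psi)$, we get \eqref{Blip}, and \eqref{Flip}
follows from \eqref{lady}. The same identity gives
\[
 |\langle B(\phi)-B(\psi),y\rangle|=|\langle B(y,\psi),y\rangle|
 \le|y|_4^2\|\psi\|\le c_1\|\psi\|\,|y|\,\|y\|,
\]
which proves \eqref{mono}.
\end{proof}

The next lemma is the main estimate of the paper. It makes no assumption on
the size of the exact solution $\phi$.

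\begin{lemma}[Stability]\label{stab}
Let $\phi$ solve \eqref{gen} on $[0,\tau]$. Let $v$ be an admissible process
such that, on $[0,\tau]$,
\begin{equation}\label{approx}
 dv=\big[F(v)+\s(v)h+f_1+f_2\big]dt+\sqrt\e\,\big[\s(v)+S\big]dW ,
\end{equation}
with $f_1,f_2,S$ progressively measurable. Suppose that for some constants
$M,\eta>0$, almost surely, $\int_0^\tau(\|v\|^2+|h|_0^2)\,dt\le M$ and
\begin{equation}\label{defect}
 |v(0)-\xi|^2+\int_0^\tau\big(\|f_1\|_{V'}^2+|S|_{L_Q}^2\big)dt
 +\Big(\int_0^\tau|f_2|\,dt\Big)^2\le\eta^2 .
\end{equation}
Then for every $r>0$ and every $p\ge1$ with $p\e\le\lambda$,
\[
 \PX\big(\|\phi-v\|_{X,\tau}\ge r\big)\le\Big(\frac{C_M\,\eta}{r}\Big)^{2p},
\]
where $C_M$ depends only on $M,\nu,\kappa,l,L$ and $T$.
\end{lemma}

\begin{proof}
We work on $[0,\tau]$. The difference $Y=\phi-v$ satisfies
$dY=f\,dt+\sqrt\e\,\Sigma\,dW$, where
\[
 f=F(\phi)-F(v)+[\s(\phi)-\s(v)]h-f_1-f_2,\qquad \Sigma=\s(\phi)-\s(v)-S .
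\]
By \eqref{mono}, Assumption A and the choice of $\lambda$,
\begin{align*}
 2\langle f,Y\rangle&\le-2\mu\|Y\|^2+2|Y|^2+2|f_2|\,|Y|\\
 &\qquad+2\|Y\|\big(c_1\|v\|\,|Y|+\sqrt L\,|h|_0|Y|+\|f_1\|_{V'}\big),\\
 2\lambda|\Sigma|_{L_Q}^2&\le\tfrac\mu2\|Y\|^2+4\lambda|S|_{L_Q}^2 .
\end{align*}
Put
\[
 U(t)=\eta^2+|Y(t)|^2+\mu\int_0^t\|Y\|^2ds .
\]
Each of $\eta^2$, $|Y|^2$ and $2\eta|Y|$ is at most $U$. Adding the two
estimates and using $2\|Y\|x\le\frac\mu2\|Y\|^2+\frac2\mu x^2$, we obtain
\begin{equation}\label{key}
 2\langle f,Y\rangle+\mu\|Y\|^2+2\lambda|\Sigma|_{L_Q}^2\le b\,U,
\end{equation}
where
\[
 b=C\Big(1+\|v\|^2+|h|_0^2+\frac{\|f_1\|_{V'}^2+|S|_{L_Q}^2}{\eta^2}\Big)
 +\frac{|f_2|}{\eta}.
\]
The hypotheses give $\int_0^\tau b\,dt\le\beta:=C(T+M+1)+1$. This bound does
not depend on $\eta$.

By \eqref{ito}, $U$ has drift
$2\langle f,Y\rangle+\mu\|Y\|^2+\e|\Sigma|_{L_Q}^2$, and its quadratic
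variation has density at most $4\e|\Sigma|_{L_Q}^2U$. Since $U\ge\eta^2>0$,
the scalar It\^o formula applies to $U^p$. The drift of $U^p$ is at most
\[
 pU^{p-1}\big[2\langle f,Y\rangle+\mu\|Y\|^2+(2p-1)\e|\Sigma|_{L_Q}^2\big]
 \le p\,b\,U^p ,
\]
by \eqref{key} and $p\e\le\lambda$. Therefore
\[
 Z(t)=U(t\wedge\tau)^p\exp\Big(-p\int_0^{t\wedge\tau}b\,ds\Big)
\]
is a nonnegative local supermartingale with $Z(0)\le(2\eta^2)^p$. The maximal
inequality gives $\PX(\sup Z\ge x)\le(2\eta^2)^p/x$ for $x>0$. Finally,
\[
 \|Y\|_{X,\tau}^2\le(1+\mu^{-1})\sup_{t\le\tau}U(t)
 \le(1+\mu^{-1})\,e^\beta\,(\sup Z)^{1/p},
\]
so the lemma holds with $C_M^2=2(1+\mu^{-1})e^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Choose $\gamma\in(0,1]$ and $\e_0\in(0,\lambda]$ such that
\begin{equation}\label{small}
 C_0\big(8\gamma\sqrt{c_1}+\gamma\sqrt L+\sqrt{\e_0L}\big)\le\tfrac12 .
\end{equation}

\noindent\textbf{Step 1: Uniqueness and an a priori bound.}
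Let $\phi$ and $v$ be two solutions. Apply Lemma \ref{stab} with $p=1$,
$f_1=f_2=S=0$ and $\tau=\inf\{t:\int_0^t\|v\|^2ds\ge n\}\wedge T$. Letting
$\eta\to0$ and then $n\to\infty$ gives $\phi=v$.

Next, $v=0$ satisfies \eqref{approx} with $f_1=0$, $f_2=-\s(0)h$ and
$S=-\s(0)$. Then \eqref{defect} holds with
$\eta^2=|\xi|^2+KT(1+\int_0^T|h|_0^2dt)$. Hence there is a constant $C_*$,
independent of $\tau$, such that every solution on $[0,\tau]$ satisfies
\begin{equation}\label{apriori}
 \PX\big(\|\phi\|_{X,\tau}\ge r\big)\le C_*\,r^{-2},\qquad r>0 .
\end{equation}

\noindent\textbf{Step 2: Extending a solution.}
Suppose that $\bar\phi\in\cX$ solves \eqref{gen} on $[0,\tau]$ and that
$\int_0^\tau|\bar\phi|_4^4\,dt$ is bounded by a constant. Let $\cX_\tau$ be the
closed set of processes in $\cX$ which equal $\bar\phi$ on $[0,\tau]$. Define
\begin{gather*}
 N_t(\phi)=\Big(\int_\tau^{t\vee\tau}|\phi|_4^4\,ds\Big)^{1/4},\qquad
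 \chi_\phi(t)=1\wedge\big(2-N_t(\phi)/\gamma\big)^+,\\
 \rho=\inf\Big\{t\ge\tau:\int_\tau^t|h|_0^2\,ds\ge\gamma^2\Big\}\wedge T .
\end{gather*}
For $\phi\in\cX_\tau$, let $\cT\phi$ be the solution of \eqref{lin} with
\[
 \zeta=\xi,\qquad f_1=-\chi_\phi B(\phi),\qquad
 f_2=1_{[0,\rho]}\,\s(\phi)h,\qquad S=\sqrt\e\,\s(\phi).
\]
Here $\int_0^T\|f_1\|_{V'}^2dt\le\int_0^\tau|\bar\phi|_4^4\,dt+(2\gamma)^4$, so
$\cT\phi\in\cX$. On $[0,\tau]$, the difference $\cT\phi-\bar\phi$ solves
$y'+(A+R)y=0$ with $y(0)=0$, and therefore vanishes. Thus $\cT$ maps
$\cX_\tau$ into itself.

Let $\phi,\psi\in\cX_\tau$ and fix $\omega$. Let $t_\phi$ be the largest
$t\le T$ with $N_t(\phi)\le2\gamma$, and define $t_\psi$ likewise. By symmetry
we may assume $t_\phi\le t_\psi$. Write
\[
 \chi_\phi B(\phi)-\chi_\psi B(\psi)
 =(\chi_\phi-\chi_\psi)B(\psi)+\chi_\phi\big[B(\phi)-B(\psi)\big].
\]
The first term vanishes outside $(\tau,t_\psi]$, and the second outside
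$(\tau,t_\phi]$. Also $|\chi_\phi-\chi_\psi|\le N_T(\phi-\psi)/\gamma$. By
\eqref{Blip} and H\"older's inequality, each term has norm at most
$4\gamma N_T(\phi-\psi)$ in $L^2(0,T;V')$. By \eqref{L4}, their sum has norm
at most $8\gamma\sqrt{c_1}\,\|\phi-\psi\|_X$. Moreover, since $\phi=\psi$ on
$[0,\tau]$,
\begin{gather*}
 \int_0^\rho\big|[\s(\phi)-\s(\psi)]h\big|\,dt\le\gamma\sqrt L\,\|\phi-\psi\|_X,\\
 \|\s(\phi)-\s(\psi)\|_{L^2(0,T;L_Q)}\le\sqrt L\,\|\phi-\psi\|_X .
\end{gather*}
By \eqref{linest} and \eqref{small}, $\cT$ is a contraction. Its fixed point
$\phi$ solves \eqref{gen} on $[0,\tau^+]$, where
$\tau^+=\rho\wedge\inf\{t:N_t(\phi)\ge\gamma\}$. We have
$\int_\tau^{\tau^+}|\phi|_4^4\,dt\le\gamma^4$, so the construction can be
repeated. Furthermore,
\begin{equation}\label{progress}
 \int_\tau^{\tau^+}\big(|\phi|_4^4+|h|_0^2\big)dt\ge\gamma^4
 \quad\text{on }\{\tau^+<T\}.
\end{equation}

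\noindent\textbf{Step 3: No explosion.}
Start from $\tau_0=0$ and any $\phi^{(0)}\in\cX$ with $\phi^{(0)}(0)=\xi$.
Step 2 yields increasing stopping times $\tau_k$ and solutions $\phi^{(k)}$ on
$[0,\tau_k]$, each extending the previous one. By \eqref{progress} and
\eqref{L4},
\[
 k\gamma^4\le c_1^2\,\|\phi^{(k)}\|_{X,\tau_k}^4+\int_0^T|h|_0^2\,dt
 \quad\text{on }\{\tau_k<T\}.
\]
Hence \eqref{apriori} gives $\PX(\tau_k<T)\to0$. Almost surely $\tau_k=T$ for
all large $k$, and the process equal to $\phi^{(k)}$ on $[0,\tau_k]$ solves
\eqref{gen} on $[0,T]$.
\end{proof}

\section{Large deviations}\label{s4}

\begin{defn}
Random variables $Y^\e$ with values in a Polish space satisfy the LDP with
good rate function $I$ if the sets $\{I\le M\}$, $M<\infty$, are compact and
\[
 \liminf_{\e\to0}\e\log\PX(Y^\e\in\mathcal O)\ge-\inf_{\mathcal O}I,\qquad
 \limsup_{\e\to0}\e\log\PX(Y^\e\in\mathcal C)\le-\inf_{\mathcal C}I
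\]
for every open set $\mathcal O$ and every closed set $\mathcal C$.
\end{defn}

Let $E=C([0,T];H)$ with the supremum norm. For $h\in L^2(0,T;H_0)$, write
$\hat h=\int_0^\cdot h\,ds\in E$ and
\[
 J(\hat h)=\frac12\int_0^T|h|_0^2\,dt .
\]
Set $J=\infty$ on the rest of $E$. \emph{Schilder's theorem} states that
$\sqrt\e\,W$ satisfies the LDP in $E$ with good rate function $J$. It is a
case of the LDP for a Gaussian measure on a separable Banach space; see
\cite[\S3.4]{DS} or \cite[\S12.1]{DPZ}.

\begin{prop}[Freidlin--Wentzell inequality]\label{FW}
Let $h\in L^2(0,T;H_0)$ and $\delta,a>0$. There is an open ball
$O=O(h,\delta,a)$ in $E$, centered at $\hat h$, such that for all
$\e\in(0,\e_0]$,
\[
 \PX\big(\sqrt\e\,W\in O,\ \|\phi^\e-\phi_h\|_X\ge\delta\big)\le e^{-a/\e}.
\]
\end{prop}

\begin{proof}
Let $\eta\in(0,1]$, to be chosen at the end. Below, $C_h$ denotes constants
which may depend on $h$ and $\phi_h$, but not on $\eta$ or $\e$.

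The deterministic function $g=\s(\phi_h)$ belongs to $L^2(0,T;L_Q)$. Finite
sums of operators $k\mapsto(k,e)y$, with $e$ an eigenvector of $Q$ and
$y\in V$, are dense in $L_Q$, and they are bounded from $H$ to $V$. Hence
there is a step function $G=\sum_{j=1}^mG_j1_{(t_{j-1},t_j]}$, with each $G_j$
bounded from $H$ to $V$, such that
\[
 \int_0^T|g-G|_{L_Q}^2\,dt\le\eta^2 .
\]
Put $w=\sqrt\e\,W-\hat h$ and
\[
 z(t)=\sqrt\e\int_0^tG\,dW-\int_0^tGh\,ds
 =\sum_{j=1}^mG_j\big[w(t\wedge t_j)-w(t\wedge t_{j-1})\big].
\]
Choose $\alpha>0$ with $2\alpha\sum_j\|G_j\|_{H\to V}\le\eta$. Let $O$ be the
open ball with center $\hat h$ and radius $\alpha$, and let
$\tau=\inf\{t:|w(t)|\ge\alpha\}\wedge T$. Then
\begin{equation}\label{zsmall}
 \|z(t)\|\le\eta\ \text{ for }t\le\tau,\qquad
 \tau=T\ \text{ on }\{\sqrt\e\,W\in O\}.
\end{equation}

The process $v=\phi_h+z$ is admissible, $v(0)=\xi$, and by \eqref{skel}
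\[
 dv=\big[F(\phi_h)+(g-G)h\big]dt+\sqrt\e\,G\,dW .
\]
This is \eqref{approx} \emph{with control zero} and with errors
\[
 f_1=F(\phi_h)-F(v),\qquad f_2=(g-G)h,\qquad S=G-\s(v).
\]
By \eqref{Flip}, \eqref{zsmall} and Assumption A, on $[0,\tau]$ we have
\begin{gather*}
 \|f_1\|_{V'}\le C(1+\|\phi_h\|)\,\eta,\qquad |f_2|\le|g-G|_{L_Q}|h|_0,\\
 |S|_{L_Q}\le|g-G|_{L_Q}+\sqrt L\,\eta .
\end{gather*}
So \eqref{defect} holds with $C_h\eta$ in place of $\eta$, and
$\int_0^\tau\|v\|^2dt\le2\|\phi_h\|_X^2+2T$. Lemma \ref{stab}, applied to
$\phi^\e$ and $v$ with $p=\lambda/\e\ge1$, gives
\[
 \PX\big(\|\phi^\e-v\|_{X,\tau}\ge\delta/2\big)\le(C_h\eta/\delta)^{2\lambda/\e}.
\]
On $\{\sqrt\e\,W\in O\}$ we have $\tau=T$ and
$\|v-\phi_h\|_X\le(c_2^2+T)^{1/2}\eta$. It remains to take $\eta$ so small
that $(c_2^2+T)^{1/2}\eta\le\delta/2$ and
$(C_h\eta/\delta)^{2\lambda}\le e^{-a}$.
\end{proof}

The rest of the proof uses only Proposition \ref{FW} and Schilder's theorem.

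\begin{prop}[Compactness]\label{comp}
For every $M<\infty$, the set $K_M=\{\phi_h:J(\hat h)\le M\}$ is compact in
$X$.
\end{prop}

\begin{proof}
Since $\{J\le M\}$ is compact in $E$, it suffices to show that
$\hat h\mapsto\phi_h$ is continuous on this set. Fix $h$ and $\delta>0$, and
let $O=O(h,\delta,M+2)$. Suppose that $\hat k\in O$ and $J(\hat k)\le M$, and
let $O'=O(k,\delta,M+2)$. The open set $O\cap O'$ contains $\hat k$. By
Schilder's theorem, for small $\e$,
\[
 \PX(\sqrt\e\,W\in O\cap O')\ge e^{-(M+1)/\e}>2e^{-(M+2)/\e}.
\]
By Proposition \ref{FW}, there is thus an outcome for which both
$\|\phi^\e-\phi_h\|_X<\delta$ and $\|\phi^\e-\phi_k\|_X<\delta$. Hence
$\|\phi_h-\phi_k\|_X<2\delta$.
\end{proof}

\begin{theorem}\label{main}
Let $\s$ satisfy Assumption A and let $\xi\in H$. As $\e\to0$, the solutions
$\phi^\e$ of \eqref{spde} satisfy the LDP in $C([0,T];H)\cap L^2(0,T;V)$ with
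the good rate function
\[
 I_\xi(\psi)=\inf\Big\{\frac12\int_0^T|h(t)|_0^2\,dt\ :\
 h\in L^2(0,T;H_0),\ \phi_h=\psi\Big\},
\]
where $\phi_h$ solves \eqref{skel} and $\inf\emptyset=\infty$.
\end{theorem}

\begin{proof}
The level set $\{I_\xi\le M\}=\bigcap_{M'>M}K_{M'}$ is compact by Proposition
\ref{comp}.

\emph{Lower bound.} Let $\mathcal O\subset X$ be open and let
$\phi_h\in\mathcal O$. Choose $\delta>0$ such that $\mathcal O$ contains the
ball with center $\phi_h$ and radius $\delta$. With $a=J(\hat h)+1$ and
$O=O(h,\delta,a)$, Proposition \ref{FW} gives
\[
 \PX(\phi^\e\in\mathcal O)\ge\PX(\sqrt\e\,W\in O)-e^{-a/\e}.
\]
By Schilder's theorem, $\liminf\e\log\PX(\sqrt\e\,W\in O)\ge-J(\hat h)>-a$.
Hence $\liminf\e\log\PX(\phi^\e\in\mathcal O)\ge-J(\hat h)$. Now take the
supremum over all $h$ with $\phi_h\in\mathcal O$.

\emph{Upper bound.} Let $\mathcal C\subset X$ be closed and nonempty. We may
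assume $\inf_{\mathcal C}I_\xi>0$. Fix $M$ with
$0<M<\inf_{\mathcal C}I_\xi$. If $J(\hat h)\le M$, then $\phi_h$ lies at a
distance $\delta_h>0$ from $\mathcal C$. The balls $O(h,\delta_h,M)$ cover the
compact set $\{J\le M\}$, so finitely many of them, $O_1,\dots,O_n$, already
cover it. By Proposition \ref{FW},
$\PX(\sqrt\e\,W\in O_i,\ \phi^\e\in\mathcal C)\le e^{-M/\e}$ for each $i$.
Therefore
\[
 \PX(\phi^\e\in\mathcal C)\le
 \PX\big(\sqrt\e\,W\notin O_1\cup\dots\cup O_n\big)+n\,e^{-M/\e}.
\]
The complement of $O_1\cup\dots\cup O_n$ is closed, and $J>M$ on it.
Schilder's theorem yields $\limsup\e\log\PX(\phi^\e\in\mathcal C)\le-M$. Let
$M$ increase to $\inf_{\mathcal C}I_\xi$.
\end{proof}

\begin{remark}
The path $\phi_h$ is written $\mathcal G^0(\int_0^\cdot h\,ds)$ in \cite{DM}.
Theorem \ref{main} therefore contains \cite[Theorem 4.5]{DM}, with the same
topology and the same rate function.
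\end{remark}

\end{document}
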